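# A one-step relaxation for gap reachability in multi-priced timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scoones, Shirmohammadi and Worrell proved that the Gap Domination Problem for multi-priced timed automata with positive and negative rates is in NEXPTIME. The core of their proof is a recursive branch-and-bound procedure for mixed-integer bilinear systems, based on the Flatness Theorem. We replace this procedure by one substitution: the condition "$z$ is an integer vector" becomes "every short integer linear form in $z$ is either an integer or large". A short averaging argument shows that the substitution is sound. The proof also lowers the complexity to PSPACE, which is optimal.

## 1. Problems and results

All input numbers are written in binary. Inequalities between vectors are componentwise.

### The two problems

A *multi-priced timed automaton* (MPTA) has a finite set $L$ of locations, an initial location $\ell_0$, a set of accepting locations, a finite set $X$ of clocks, a finite set of edges between locations, and a rate function $R:L\to\mathbb Z^d$. Each edge carries a set of clocks to reset and a guard. A guard is a conjunction of conditions $\xi\le c$ or $\xi\ge c$, with $\xi\in X$ and $c\in\mathbb N$.

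A *run* is a path $\ell_0\xrightarrow{e_1}\ell_1\cdots\xrightarrow{e_p}\ell_p$ with real time stamps $0=t_0\le t_1\le\dots\le t_p$ at which all guards hold. When $e_i$ is taken, a clock has value $t_i-t_j$, where $e_j$ is the last earlier edge that resets it, and $j=0$ if there is none. The run is *accepting* if $\ell_p$ is accepting. Its *value* is
$$\sum_{i=1}^p(t_i-t_{i-1})R(\ell_{i-1})\in\mathbb R^d .$$

**Gap Domination.** The input is an MPTA, a target $\gamma\in\mathbb Q^d$ and a rational $\varepsilon>0$. The answer must be *yes* if some accepting run has value at most $\gamma-\varepsilon\mathbf 1$, and *no* if no accepting run has value at most $\gamma$. Otherwise either answer is allowed.

A *bounded mixed-integer bilinear system* has the form
$$
x^{\top}A_i\,y+b_i\cdot y\le c_i\quad(i\in I),\qquad Cx\le g,\qquad Ey\le h,\qquad x\in\mathbb Z^m,\ y\in\mathbb R^n. \tag{1}
$$
Here $I$ is finite, all coefficients are integers of absolute value at most $H\ge1$, and the polyhedron $\{y:Ey\le h\}$ is bounded. The integer variables need not be bounded. This covers both the general form and the standard form of [SSW]. A solution has *slack* $\varepsilon$ if it remains a solution when each $c_i$ is replaced by $c_i-\varepsilon$.

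**Gap Satisfiability.** The input is a system (1) and a rational $\varepsilon>0$. The answer must be *yes* if there is a solution with slack $\varepsilon$, and *no* if there is no solution.

### Previous results

For nonnegative rates, Larsen and Rasmussen [LR] gave a decision procedure for exact domination. Fränzle, Shirmohammadi, Swaminathan and Worrell [FSSW] proved that problem PSPACE-complete. They also showed that it becomes undecidable when upper and lower bounds are mixed, while the gap version stays decidable.

For arbitrary rates, the best results I know are those of Scoones, Shirmohammadi and Worrell [SSW], and I know of no other proof of them:

- Gap Satisfiability is decidable.
- A system in standard form that is solvable with slack $\varepsilon$ has a solution with $\|x\|_\infty\le 2^{\kappa^{O(m^3(m+n))}}$, where $\kappa=mH^{m^2}/\varepsilon$.
- Gap Domination is decidable in nondeterministic exponential time. This is their main theorem.

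### What is new

We prove all three results in stronger form.

**Theorem 1.** *Gap Satisfiability can be solved in polynomial space. If (1) has a solution with slack $\varepsilon\in(0,1]$, then it has a solution with*
$$\|x\|_\infty\le(2H/\varepsilon)^{2^{O(m+n)}} .$$

**Theorem 2.** *Gap Domination for MPTA with arbitrary integer rates can be solved in polynomial space, and hence in deterministic exponential time. It is also PSPACE-hard.*

The hardness is standard. The main contribution is the simpler proof of the upper bounds.

The proof in [SSW] first converts the system to standard form by a semilinear decomposition. It expresses the widths of a parametric polyhedron by real formulas and applies the Flatness Theorem when they are large. Otherwise it bounds a linear form on the solutions with slack, branches on its value, reparametrises and recurses. A further argument tracks the growth of coefficients through the recursion.

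Lemma 3 below replaces all these steps. It gives a single relaxation of $\mathbb Z^m$ that depends only on the dimension and a precision parameter. Sections 2 and 3 contain the new argument. Section 4 proves the reduction from automata to systems (1), which [SSW] takes from [FSSW]. No result of either paper is used.

### Tools

We use Carathéodory's theorem, Savitch's theorem, and two standard facts about purely real variables. The proof in [SSW] likewise uses a decision procedure and a radius bound over the reals.

Consider $S$ polynomials of degree at most 2 in $v$ variables, with integer coefficients of at most $\tau$ bits.

**Fact A** (Renegar [R, Proposition 4.1], in the form given in [KP, §5.2]). The sign vectors that these polynomials take on $\mathbb R^v$ can be enumerated in work space polynomial in $v$, $\log S$ and $\log\tau$.

**Fact B** (see [BR, Theorem 4 and Remark 1]). Each such sign vector is taken at a point of norm at most $2^{\tau 2^{O(v)}}$.

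Fact B is needed only for the size bound in Theorem 1.

## 2. The rounding lemma

For integers $m,q\ge1$, put
$$k=m^2q^4,\qquad T=(8k)^m,\qquad U=\{-k,\dots,k\}^m,$$
and define
$$
\Lambda_q=\{\,z\in\mathbb R^m:\ \text{for every }u\in U,\ \ u\cdot z\in\mathbb Z\ \text{ or }\ |u\cdot z|\ge T\,\}.
$$
Clearly $\mathbb Z^m\subseteq\Lambda_q$. Unlike $\mathbb Z^m$, the set $\Lambda_q$ is semialgebraic. Membership depends only on the signs of the finitely many polynomials
$$u\cdot z-j\qquad(u\in U,\ j\in\mathbb Z,\ |j|\le T). \tag{2}$$

Every point of $\Lambda_q$ comes close to an integer point after a small dilation.

**Lemma 3.** *For every $z\in\Lambda_q$ there are $x\in\mathbb Z^m$ and $s\in[-1/q,1/q]$ with $\|x-(1+s)z\|_\infty\le1/q$. Consequently, for all $a\in\mathbb R^m$ and $\beta\in\mathbb R$,*
$$
a\cdot z\le\beta\quad\Longrightarrow\quad a\cdot x\le\beta+\frac{|\beta|+\|a\|_1}{q}. \tag{3}
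$$

The proof averages a peaked trigonometric polynomial along a line. This is a classical method for proving Kronecker's approximation theorem; see Bohr and Jessen [BJ] and, for quantitative versions, Turán [T] and Weber [W].

*Proof.* By the binomial theorem,
$$
F(w):=\prod_{j=1}^m\cos^{2k}(\pi w_j)=\sum_{u\in U}p_u\,e^{2\pi i\,u\cdot w},
\qquad p_u=\prod_{j=1}^m4^{-k}\binom{2k}{k+u_j}.
$$
The $p_u$ are positive and sum to 1. The largest is $p_0$, so $p_0\ge(2k+1)^{-m}\ge2/T$.

Let $s$ be the difference of two independent random variables, each uniform on $[0,1/q]$. Then
$$
\varphi(\theta):=\mathbb E\,e^{2\pi i s\theta}=\Big|\,q\int_0^{1/q}e^{2\pi i t\theta}\,dt\,\Big|^2\ge0 .
$$
We have $\varphi(0)=1$, and $\varphi(\theta)\le q^2/\theta^2\le1/T$ whenever $|\theta|\ge T$. Now
$$
\mathbb E\,F\big((1+s)z\big)=\sum_{u\in U}p_u\,e^{2\pi i\,u\cdot z}\,\varphi(u\cdot z).
$$
The terms with $u\cdot z\in\mathbb Z$ are nonnegative, and the term $u=0$ equals $p_0$. All other terms have $|u\cdot z|\ge T$, so their absolute values sum to at most $1/T$. The expectation is therefore at least $p_0-1/T\ge1/T$.

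Fix $s\in[-1/q,1/q]$ with $F((1+s)z)\ge1/T$. Round each coordinate of $(1+s)z$ to a nearest integer to obtain $x$, and let $\delta=\|x-(1+s)z\|_\infty\le1/2$. Every factor of $F$ lies in $[0,1]$, and $\sin\pi\delta\ge2\delta$. Hence
$$
1/T\le\cos^{2k}(\pi\delta)\le(1-4\delta^2)^k\le e^{-4k\delta^2}.
$$
On the other hand, $e^{4mq^2}>(4mq^2)^2/2=8k$, so
$$e^{-4k/q^2}=\big(e^{4mq^2}\big)^{-m}<1/T .$$
Thus $\delta<1/q$.

Finally, if $a\cdot z\le\beta$, then $1+s\ge0$ gives
$$a\cdot x\le(1+s)\,a\cdot z+\|a\|_1/q\le(1+s)\beta+\|a\|_1/q,$$
which implies (3). ∎

The point $x$ may be very far from $z$. What matters is that the error in (3) does not depend on the size of $z$.

## 3. Proof of Theorem 1

We may assume $m,n\ge1$. Replacing $\varepsilon$ by $1/\lceil1/\varepsilon\rceil$, we may also assume that $1/\varepsilon$ is an integer. This never increases $\varepsilon$, and for $\varepsilon\le 1$ it loses at most a factor 2.

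By Cramer's rule, the vertices of the polytope $Ey\le h$, and hence all its points, satisfy $\|y\|_\infty\le B:=(nH)^n$. Put
$$q=4mnHB/\varepsilon .$$
The algorithm answers *yes* exactly when the following system over the reals has a solution:
$$
z^{\top}A_i\,y+b_i\cdot y\le c_i-\varepsilon\quad(i\in I),\qquad Cz\le g,\qquad Ey\le h,\qquad z\in\Lambda_q,\ y\in\mathbb R^n. \tag{4}
$$

**Correctness.** A solution of (1) with slack $\varepsilon$ solves (4), because $\mathbb Z^m\subseteq\Lambda_q$.

Conversely, let $(z,y)$ solve (4), and take $x$ from Lemma 3. We check that $(x,y)$ solves (1).

- Apply (3) with $a=A_iy$ and $\beta=c_i-\varepsilon-b_i\cdot y$. Here
$$|\beta|+\|a\|_1\le H+1+nHB+mnHB\le4mnHB=\varepsilon q .$$
Hence $x^\top A_iy+b_i\cdot y\le c_i$.
- Apply (3) to a row $C_j\cdot z\le g_j$. This gives $C_j\cdot x\le g_j+(m+1)H/q<g_j+1$. Both $C_j\cdot x$ and $g_j$ are integers, so $C_j\cdot x\le g_j$.
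- The vector $y$ is unchanged, so $Ey\le h$.

**Space.** Whether $(z,y)$ solves (4) depends only on the signs of the polynomials (2) and of the polynomials defining the inequalities in (4), with denominators cleared. They have degree at most 2 in $m+n$ variables. Their coefficients have $\tau=O(\log T)$ bits, and
$$\log T\le(m+n)^{O(1)}\log(2H/\varepsilon).$$
The list (2) has at most $T(2T+1)$ members. By Fact A we can therefore run through all realised sign vectors in polynomial space, and test each against (4). The list of polynomials and the sign vectors are exponentially long. As usual when composing space-bounded algorithms, we recompute their entries on demand instead of storing them.

**Size.** If (1) has a solution with slack $\varepsilon$, then (4) is solvable. By Fact B it has a solution with
$$\|z\|_\infty\le2^{\tau2^{O(m+n)}}\le(2H/\varepsilon)^{2^{O(m+n)}} .$$
The resulting solution of (1) has $\|x\|_\infty\le2\|z\|_\infty+1$. ∎

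## 4. Proof of Theorem 2

The ideas in this section are known. Lemma 4 combines digitisation [HMP] with the simplex automaton of [FSSW]. Lemma 5 is a quantitative Parikh theorem in the style of Kopczyński and To [KT], proved with the subset-sum argument of Eisenbrand and Shmonin [ES].

### From runs to walks

Let $K$ be one more than the largest constant in a guard, or 1 if there is none. Truncating clock values at $K$ does not affect any guard.

We define a finite directed graph $G$ that simulates $d+1$ runs with integer time stamps along a common path. Its arcs are weighted by integer $d\times(d+1)$ matrices, and parallel arcs are allowed. A vertex is a tuple $(\ell,\nu_0,\dots,\nu_d,\sigma)$ with $\ell\in L$, $\nu_j\in\{0,\dots,K\}^X$ and $\sigma\in\{0,1\}$. It has two kinds of outgoing arcs.

- **Delay in run $j$.** Add 1 to every clock of $\nu_j$, truncating at $K$, and set $\sigma=1$. The weight has $R(\ell)$ in column $j$ and zeros elsewhere.
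- **Common edge.** Take an edge out of $\ell$ whose guard holds in every $\nu_j$. Move to its target, apply its resets to every $\nu_j$, and set $\sigma=0$. The weight is zero.

A walk is *accepting* if it starts at $(\ell_0,0,\dots,0,0)$ and ends in an accepting location with $\sigma=0$. The bit $\sigma$ forbids delays after the last edge. The weight of a walk is the sum of its arc weights.

By construction, $W$ is the weight of an accepting walk exactly when its columns are the values of $d+1$ accepting runs that have integer time stamps and a common path.

Let $\Delta=\{\lambda\in\mathbb R^{d+1}:\lambda\ge0,\ \sum_j\lambda_j=1\}$.

**Lemma 4.** *The values of accepting runs are exactly the vectors $W\lambda$, where $\lambda\in\Delta$ and $W$ is the weight of an accepting walk in $G$.*

*Proof.* Fix a path of the automaton from $\ell_0$ to an accepting location. The time stamps that make it a run are defined by $t_0=0$ and by inequalities $t_i-t_j\le c$ with $c\in\mathbb Z$. They form a convex set, on which the value is linear. So every $W\lambda$ is the value of an accepting run.

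Conversely, suppose $(t_i)$ satisfies these constraints. Then so does $(\lfloor t_i+\theta\rfloor)$ for each $\theta\in[0,1)$. Only finitely many integer vectors arise in this way, and $\int_0^1\lfloor t_i+\theta\rfloor\,d\theta=t_i$. Thus the value of the run is a convex combination of values of runs with integer time stamps along the same path. By Carathéodory's theorem in $\mathbb R^d$, $d+1$ of them suffice. ∎

### From walks to polynomially many integer variables

Let $N=2|L|(K+1)^{(d+1)|X|}$ be the number of vertices of $G$. Let $M$ be the largest absolute value of a rate, or 1 if all rates are zero. Put
$$D=d(d+1),\qquad Q=2NM+1,\qquad r=D(D+1)\lceil\log_2Q\rceil .$$
Both $\log N$ and $r$ are polynomial in the input length.

Call a tuple $(W_0,W_1,\dots,W_r)$ a *scheme* if

- $W_0$ is the weight of an accepting walk $\omega$ of length less than $N^2$, and
- each of $W_1,\dots,W_r$ is the weight of a closed walk of length at most $N$, possibly empty, that starts at a vertex of $\omega$.

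**Lemma 5.** *The weights of accepting walks are exactly the matrices $W_0+\sum_{j=1}^r x_jW_j$, where $(W_0,\dots,W_r)$ is a scheme and $x\in\mathbb N^r$. Schemes have polynomial size and can be enumerated in polynomial space.*

*Proof.* Each such matrix is the weight of an accepting walk: insert $x_j$ copies of the $j$-th closed walk into $\omega$.

Conversely, take an accepting walk of weight $W$. Fewer than $N$ of its arcs enter a vertex not visited before. If its length is at least $N^2$, it therefore has $N$ consecutive arcs none of which does so. These arcs contain a nonempty closed walk, whose deletion leaves an accepting walk with the same set of vertices.

Repeat this until the remaining walk $\omega$ has length less than $N^2$, and let $W_0$ be its weight. Let $P$ be the set of weights of closed walks of length at most $N$ that start on $\omega$. Then $|P|\le Q^D$, and
$$W-W_0=\sum_{V\in P}x_V\,V\qquad\text{for some }x\in\mathbb N^P .$$
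Choose the lexicographically least such $x$, and let $p$ be the size of its support. Distinct subsets $J,J'$ of the support have distinct sums. Otherwise both vectors $x\pm(\mathbf 1_J-\mathbf 1_{J'})$ would be valid choices, and one of them would be lexicographically smaller than $x$.

Each subset sum has $D$ integer entries in $[-pNM,pNM]$, and $p\le Q^D$. Therefore
$$2^p\le(2pNM+1)^D\le Q^{D(D+1)},$$
so $p\le r$. Padding with empty closed walks gives the required scheme.

The entries of a scheme have absolute value at most $N^2M$, so it has polynomial size. To verify that a given tuple is a scheme, guess $\omega$ arc by arc. For each $j$, pause once to guess a closed walk of weight $W_j$ from the current vertex. It suffices to store a constant number of vertices, lengths and running weights, together with the set of indices $j$ already handled. By Savitch's theorem this test can be done in deterministic polynomial space. Apply it to all candidate tuples in turn. ∎

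### The algorithm

For each scheme, consider the system
$$
\Big(W_0+\sum_{j=1}^r x_jW_j\Big)\lambda\le\gamma,\qquad x\in\mathbb N^r,\quad\lambda\in\Delta . \tag{5}
$$
Multiply its $d$ bilinear inequalities, and $\varepsilon$, by a common denominator of $\gamma$. The result is an instance of Gap Satisfiability of polynomial size, with $y=\lambda$. Run the algorithm of Theorem 1 on each of these instances, and answer *yes* exactly when some call does. This uses polynomial space.

Suppose some accepting run has value at most $\gamma-\varepsilon\mathbf 1$. By Lemmas 4 and 5, some system (5) has a solution with slack $\varepsilon$, so we answer *yes*. If no accepting run has value at most $\gamma$, the same lemmas show that no system (5) is solvable, so we answer *no*.

### Hardness

With all rates zero and $d=\gamma=\varepsilon=1$, the problem is reachability in timed automata, which is PSPACE-hard [AD]. We recall why non-strict guards suffice.

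Take a linear bounded automaton with a binary tape of $n$ cells, and use clocks $\xi_0,\dots,\xi_n$. The simulation proceeds in rounds. A round opens with an edge that tests $\xi_0=1$ and resets $\xi_0$. It continues with $n$ edges guarded by $\xi_0\le0$. The $i$-th of these writes cell $i$, by resetting $\xi_i$ exactly when the new bit is 1. From the second round on, it also reads the old bit, using the guard $\xi_i\le1$ for 1 and $\xi_i\ge2$ for 0.

The first round writes the input, and each later round simulates one step. The control state, the head position and the index $i$ are kept in polynomially many locations. An accepting location is reachable exactly when the machine accepts. ∎

## References

- [AD] R. Alur and D. Dill. A theory of timed automata. *Theoret. Comput. Sci.* 126 (1994), 183–235.
- [BJ] H. Bohr and B. Jessen. One more proof of Kronecker's theorem. *J. London Math. Soc.* 7 (1932), 274–275.
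- [BR] S. Basu and M.-F. Roy. Bounding the radii of balls meeting every connected component of semi-algebraic sets. *J. Symbolic Comput.* 45 (2010), 1270–1279. Numbering as in arXiv:0911.1340.
- [ES] F. Eisenbrand and G. Shmonin. Carathéodory bounds for integer cones. *Oper. Res. Lett.* 34 (2006), 564–568.
- [FSSW] M. Fränzle, M. Shirmohammadi, M. Swaminathan and J. Worrell. Costs and rewards in priced timed automata. *Inform. and Comput.* 282 (2022), 104656. arXiv:1803.01914.
- [HMP] T. A. Henzinger, Z. Manna and A. Pnueli. What good are digital clocks? *ICALP 1992*, LNCS 623, 545–558.
- [KP] P. Koiran and S. Perifel. VPSPACE and a transfer theorem over the reals. *Comput. Complexity* 18 (2009), 551–575. Numbering as in arXiv:cs/0610009.
- [KT] E. Kopczyński and A. W. To. Parikh images of grammars: complexity and applications. *LICS 2010*, 80–89.
- [LR] K. G. Larsen and J. I. Rasmussen. Optimal reachability for multi-priced timed automata. *Theoret. Comput. Sci.* 390 (2008), 197–213.
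- [R] J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part I. *J. Symbolic Comput.* 13 (1992), 255–299.
- [SSW] A. Scoones, M. Shirmohammadi and J. Worrell. Reachability for multi-priced timed automata with positive and negative rates. *CSL 2025*, LIPIcs 326, article 18. arXiv:2407.18131.
- [T] P. Turán. A theorem on diophantine approximation with application to Riemann zeta-function. *Acta Sci. Math. (Szeged)* 21 (1960), 311–318.
- [W] M. Weber. On localization in Kronecker's diophantine theorem. arXiv:0806.3990 (2008).
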